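\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title{Non-commutative Laurent phenomenon via eigenrings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the non-commutative Laurent phenomenon in two variables from a
single congruence modulo a principal right ideal.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex polynomial $H(t)=h_0+h_1t+\dots+h_nt^n$ which is
\textit{reversible}: $h_0=h_n=1$ and $h_i=h_{n-i}$ for all $i$. By a result of
Fomin and Zelevinsky \cite{FZ}, all iterates of the birational map
\[F:(x,y)\mapsto\Bigl(\frac{H(x)}{y},x\Bigr)\]
have their components in $\mathbf{C}[x^{\pm1},y^{\pm1}]$.

For the non-commutative version we adopt the setting of \cite{Us10}. Let $A$
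be the algebra obtained from the free algebra $\mathbf{C}\langle x,y\rangle$ by
repeatedly inverting the elements with non-zero image in the commutative field
$\mathbf{C}(x,y)$. The map $F$ lifts to the automorphism
\begin{equation}\label{map}
F_{nc}:(x,y)\mapsto(y^{-1}H(x),\,y^{-1}xy)
\end{equation}
of $A$. The \textit{non-commutative Laurent polynomials} are the elements of the
subalgebra $\mathbf{C}\langle x^{\pm1},y^{\pm1}\rangle\subset A$.

We give a short proof of the following theorem of Usnich \cite{Us10}, which
settled a conjecture of Kontsevich.

\begin{theorem}\label{main}
Let $H$ be reversible. Then $x_k=F_{nc}^k(x)$ and $y_k=F_{nc}^k(y)$ are
non-commutative Laurent polynomials for every $k\in\mathbf{Z}$.
\end{theorem}

The proof uses only that $x,y$ are invertible in $A$ and that \eqref{map} is an
algebra automorphism, so the free skew field may be taken in place of $A$.
Multiple roots of $H$ are allowed.

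The case $H=1+t^2$ was treated in \cite{Us09} and \cite{DFK}. The general proof
in \cite{Us10} goes through derived categories of rational surfaces. Lee and
Schiffler \cite{LS}, for $H=1+t^n$, and Rupel \cite{Rup}, in general, expand the
iterates using Dyck paths. They also obtain positivity, which we do not
consider. The closest work to ours is the elementary proof of Berenstein and
Retakh \cite{BR} for $H=1+t^n$, which Russell \cite{Rus} extended to reversible
polynomials and to recursions of higher order. Following the commutative model
of \cite{BFZ}, these authors compute, by way of auxiliary summation identities,
an explicit polynomial expressing each term of the recursion through the four
preceding terms and the commutator of $x$ and $y$. The cancellation we use is
the same as theirs, but we obtain it without computing any such expression.

Our starting point is the familiar congruence argument for commuting variables
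(compare \cite{FZ}). There $x_{k+1}x_{k-1}=H(x_k)$. If $x_{k-2},\dots,x_{k+1}$
are Laurent polynomials, then modulo $x_k$ we have $x_{k+1}x_{k-1}\equiv1$ and
$H(x_{k-1})\equiv0$, so that
\[H(x_{k+1})\equiv x_{k+1}^nH(x_{k-1})\equiv0.\]
Hence $x_{k+2}$ is a Laurent polynomial too. In a non-commutative ring $L$ this
seems to break down. Division by $x_k$ requires membership in the right ideal
$x_kL$, and $L/x_kL$ is not a ring. However, the elements which preserve a right
ideal under left multiplication do form a ring modulo that ideal. This is the
\textit{eigenring}, introduced by Ore \cite{Ore} (see also
\cite[Chapter~0]{Cohn}). Our observation is that the two elements needed in the
congruence preserve $x_kL$, so the commutative argument can be repeated in the
eigenring.

In Section~\ref{sec:mutation} we express $F_{nc}$ and its inverse through one
operation on pairs. In Section~\ref{sec:eigenring} we show that this operation
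preserves three divisibility conditions, and the theorem follows. No result of
the works cited above is used.

\section{Mutation of a pair}\label{sec:mutation}

For invertible $a,b\in A$ define the \textit{mutation} $\mu(a,b)=(a',b')$ by
\[a'=b^{-1}ab,\qquad b'=b^{-1}H(a).\]
Since $b^{-1}aH(a)=b^{-1}H(a)a$ and $H(b^{-1}ab)=b^{-1}H(a)b$, we have
\begin{equation}\label{relations}
a'b'=b'a,\qquad H(a')=b'b.
\end{equation}
These are forms of the commutation and exchange relations of \cite{DFK,BR}.

\begin{lemma}\label{orbit}
For every $k\in\mathbf{Z}$ the elements $x_k,y_k$ are invertible in $A$, and
\[\mu(x_k,y_k)=(y_{k+1},x_{k+1}),\qquad \mu(y_{k+1},x_{k+1})=(x_k,y_k).\]
\end{lemma}

\begin{proof}
The automorphism $F_{nc}^k$ preserves invertibility, and applying it to
\eqref{map} gives the first equality. Whenever $b'$ is invertible,
\eqref{relations} says that $\mu(a',b')=(a,b)$. This gives the second.
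\end{proof}

\section{Eigenring associated to a right ideal}\label{sec:eigenring}

Let $L\subset\mathbf{C}\langle x^{\pm1},y^{\pm1}\rangle$ be the subring
generated by $x^{\pm1}$, $y^{\pm1}$ and the scalars $h_i$. For a right ideal $I$
of $L$ put
\[S=\{s\in L: sI\subset I\}.\]
This is a subring of $L$ containing $I$ and the $h_i$. We have $SI\subset I$ by
definition and $IS\subset IL=I$, so $I$ is a two-sided ideal of $S$. The ring
$S/I$, which may be zero, is the eigenring of $I$.

Call a pair $(a,b)$ \textit{admissible} if $a,b\in L$ and
\begin{equation}\label{admissible}
abL=baL,\qquad H(a)\in bL,\qquad H(b)\in aL.
\end{equation}
This definition is symmetric in $a$ and $b$.

\begin{lemma}\label{key}
Let $a,b$ be invertible in $A$. If $(a,b)$ is admissible, then so is
$(a',b')=\mu(a,b)$.
\end{lemma}

\begin{proof}
Put $I=aL$. Multiplying the first two conditions in \eqref{admissible} by
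$b^{-1}$ on the left, we get $a'L=I$ and $b'\in L$. In particular $a'\in L$. By
\eqref{relations},
\[a'b'L=b'aL=b'a'L,\qquad H(a')=b'b\in b'L.\]
It remains to show that $H(b')\in I$.

Both $b$ and $b'$ belong to $S$, because
\[bI=baL=abL\subset I,\qquad b'I=b'aL=a'b'L\subset I.\]
So we can compute in the eigenring $S/I$. There $H(b)=0$ by the third condition
in \eqref{admissible}, and $b'b=H(a')=1$ since $a'\in I$ and $h_0=1$. As $H$ is
reversible,
\begin{equation}\label{congruence}
H(b')=\sum_{i=0}^n h_i\,(b')^{n-i}=(b')^nH(b)=0\quad\text{in }S/I.
\end{equation}
Thus $H(b')\in I$.
\end{proof}

Theorem~\ref{main} now follows, with coefficients in
$\mathbf{Z}[h_1,\dots,h_{n-1}]$.

\begin{theorem}
For every $k\in\mathbf{Z}$ the pair $(x_k,y_k)$ is admissible. In particular,
$F_{nc}^k(x)$ and $F_{nc}^k(y)$ belong to $L$.
\end{theorem}

\begin{proof}
The pair $(x_0,y_0)=(x,y)$ is admissible, since $x$ and $y$ are units of $L$ and
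all the right ideals in \eqref{admissible} are then equal to $L$. By
Lemmas~\ref{orbit} and~\ref{key} and the symmetry of the definition,
$(x_k,y_k)$ is admissible if and only if $(x_{k+1},y_{k+1})$ is.
\end{proof}

\begin{remark*}
The same argument handles two polynomials, reversible or not. Take
$L=\mathbf{C}\langle x^{\pm1},y^{\pm1}\rangle$. Let $P,Q$ be monic with constant
term $1$, and put $Q^*(t)=t^{\deg Q}Q(t^{-1})$. Call a pair $(a,b)$ in $L$
\textit{$(P,Q)$-admissible} if $abL=baL$, $P(a)\in bL$ and $Q(b)\in aL$, and
mutate it using $P$ in place of $H$. The proof of Lemma~\ref{key}, with
\eqref{congruence} replaced by $Q^*(b')=(b')^{\deg Q}Q(b)=0$, shows that
$(a',b')$ is $(P,Q^*)$-admissible.

Now let $H_k$, $k\in\mathbf{Z}$, be monic with constant term $1$ and satisfy
$H_{k+1}=H_{k-1}^*$. Use $H_k$ in the step from $(x_k,y_k)$ to
$(x_{k+1},y_{k+1})$. The elements $x_k,y_k$ are still invertible in $A$, since
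their commutative images generate the field $\mathbf{C}(x,y)$. The induction
above shows that $(x_k,y_k)$ is $(H_k,H_{k-1})$-admissible for all $k$. After
exchanging $x$ with $y$ and reversing the order of products, this is the Laurent
property for two alternating exponents proved in \cite{BR}, and for two
arbitrary such polynomials proved in \cite{Rup}.
\end{remark*}

\end{document}
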